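\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Independent sets of a given size in the hypercube]{Independent sets of a given size in the hypercube on both sides of the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give asymptotic formulas for the number of independent sets of size $\beta 2^{d-1}$ in the hypercube $Q_d$ whenever $\beta d$ stays away from $2$. For $\beta\ge(2+\eps)/d$, the series found by Jenssen, Perkins and Potukuchi for constant $\beta$ remains valid, with $O(1/\beta)$ terms and an explicit prefactor. The constant $2$ is the threshold for geometric decay of its terms. For $\beta\le(2-\eps)/d$, the count is given by a truncated virial series. The proofs combine a chessboard estimate with Weitz's tree recursion at complex fugacities.
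\end{abstract}

\maketitle

\section{Introduction}

Write $Q_d$ for the graph on $\{0,1\}^d$ whose edges are the pairs at Hamming distance one. It is $d$-regular and bipartite, and its even and odd sides $\cE,\cO$ each have $N:=2^{d-1}$ vertices. We study the number $i_m(Q_d)$ of its independent sets of size $m$. The generating function $Z(\lam)=\sum_m i_m(Q_d)\lam^m$ normalizes the hard-core measure $\mu_\lam(I)=\lam^{|I|}/Z(\lam)$.

Korshunov and Sapozhenko~\cite{KS} proved that $Z(1)\sim2\sqrt e\,2^N$. The asymptotics of $Z(\lam)$ were found by Galvin~\cite{G1} for $\lam>\sqrt2-1$, and by Jenssen and Perkins~\cite{JP} for every fixed $\lam>0$. For sets of a given size, Galvin~\cite{G2} settled the range $(1-1/\sqrt2+2\log d/d)N\le m\le N$. Jenssen, Perkins and Potukuchi~\cite{JPP} then treated every constant density.

\begin{theorem}[Jenssen, Perkins and Potukuchi]\label{thmJPP}
There are rational functions $P_j(d,\beta)$ such that, for fixed $t\ge1$ and $\beta\in(1-2^{-1/t},1)$,
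\[
i_{\lfloor\beta N\rfloor}(Q_d)=(2+o(1))\binom N{\lfloor\beta N\rfloor}\exp\Big[N\sum_{j=1}^{t-1}P_j(d,\beta)(1-\beta)^{jd}\Big].
\]
\end{theorem}

They remark that their method, with a growing number of terms, reaches $\beta\ge C\log d/d^{1/3}$. This limit comes from a graph container lemma. Jenssen, Malekshahian and Park~\cite{JMP} refined that lemma and obtained the expansion of $Z(\lam)$ for $\lam\ge C\log^2d/d^{1/2}$. For smaller $\lam$ only coarser information has been available. Hadas and Peled~\cite{HP} proved long-range order on $Q_d$, with bounds on $\log Z(\lam)$, for $\lam\ge C\log d/d$. Keevash~\cite{K} proved that the critical fugacity of $\mathbb Z^d$ is asymptotic to $e/(2d)$. On $Q_d$ the corresponding fugacity is $e/d$, and the corresponding density is $\beta=2/d$.

We extend Theorem~\ref{thmJPP} down to this density. We first recall what the $P_j$ are. Let $Z(\lam_\cE,\lam_\cO)=\sum_I\lam_\cE^{|I\cap\cE|}\lam_\cO^{|I\cap\cO|}$, summed over independent sets, and regard $\Phi(\lam,z)=N^{-1}\log Z(\lam,z\lam)$ as a power series in $z$. For $j\le N/2d$, its $j$th coefficient is the $j$th term of the cluster expansion of~\cite{JP}. Let $\lam_\beta(z)=\frac\beta{1-\beta}+O(z)$ be the power series solving $\lam\,\partial_\lam\Phi=\beta$, and let $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. The procedure of~\cite{JPP} computes the coefficients in
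\begin{equation}\label{eqP}
\Phi(\lam_\beta(z),z)-\beta\log\lam_\beta(z)=H(\beta)+\sum_{j\ge1}P_j(d,\beta)(1-\beta)^{jd}z^j .
\end{equation}
For $x>2$, define $\zeta>0$ by $x\tanh\zeta=2\zeta$, and put
\[
q(x)=\Big(\frac\zeta{\sinh\zeta}\Big)^2,\qquad \kappa(x)=\sqrt{\frac{x(1-q(x))}{x-2q(x)}} .
\]

\begin{theorem}\label{thmAbove}
For every $\eps>0$ there are $c,C>0$ such that the following holds as $d\to\infty$, uniformly over integers $m=\beta N$ with $(2+\eps)/d\le\beta\le1-\eps$. With $t=\lceil C/\beta\rceil$,
\[
i_m(Q_d)=(2+o(1))\,\kappa(\beta d)\binom Nm\exp\Big[N\sum_{j=1}^{t}P_j(d,\beta)(1-\beta)^{jd}\Big].
\]
Moreover, $|P_j(d,\beta)|(1-\beta)^{jd}\le d^{-1}e^{-c\beta dj}$ for all $j\le t$ when $d$ is large.
\end{theorem}

Since $\kappa(x)\to1$ as $x\to\infty$, the prefactor matters only when $\beta=O(1/d)$. For fixed $\beta$ we recover Theorem~\ref{thmJPP}. The constant $2$ is best possible in the following sense.

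\begin{prop}\label{propSharp}
If $\beta d\to x\in(0,2)$, then there are no $c,C>0$ such that, for every $j$, $\limsup_{d\to\infty} d\,|P_j(d,\beta)|(1-\beta)^{jd}\le Ce^{-cj}$.
\end{prop}

Below the threshold a different series takes over. Let $\lam(\rho)$ be the power series inverse to $\rho=\frac\lam{2N}\partial_\lam\log Z(\lam)$. Define the virial coefficients $V_j(d)$ by
\begin{equation}\label{eqV}
\frac1{2N}\log Z(\lam(\rho))-\rho\log\lam(\rho)=H(\rho)+\sum_{j\ge2}V_j(d)\rho^j .
\end{equation}
For instance, $V_2=-d/2$.

\begin{theorem}\label{thmBelow}
For every $\eps>0$ there is $C>0$ such that, uniformly over integers $m=\beta N$ with $0\le\beta\le(2-\eps)/d$,
\[
i_m(Q_d)=(1+o(1))\sqrt{1+\beta d/2}\,\binom{2N}m\exp\Big[2N\sum_{2\le j\le Cd}V_j(d)(\beta/2)^j\Big].
\]
\end{theorem}

Together with Galvin's result for $\beta\ge1/2$, these theorems determine the asymptotics of $i_m(Q_d)$ for every $m$ outside the critical window $m=(1+o(1))2^d/d$. We do not obtain a formula inside that window.

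\subsection{Methods: tree recursions, chessboard estimates, and local central limit theorems}

As in~\cite{JPP}, we pass from a partition function to $i_m(Q_d)$ by a local central limit theorem; see also~\cite{JPSS}. The main task is to compute the partition function of one phase up to a factor $1+o(1)$.

In Section~\ref{secTree} we truncate Weitz's recursion~\cite{W} and show that the result is analytic in the fugacities near any attracting solution of the mean-field equations. Analyticity gives the decay of the series. Complex versions of the recursion were used in the uniqueness regime by Peters and Regts~\cite{PR}, and truncating Taylor series in this way goes back to Barvinok~\cite{B}.

Above the threshold the recursion has several fixed points, and we must show that the true marginals follow the right one. In Section~\ref{secPhases} we prove that, with overwhelming probability, \emph{all} local averages of a sample from $\mu_\lam$ agree on the phase. We use Hatami's H\"older inequality for the cube~\cite{Ha} as a chessboard estimate, in the spirit of Gaussian domination~\cite{FSS}. Chessboard estimates on tori are central to~\cite{HP,K}. Our resampling identities and product lower bound on $Z$ also appear in~\cite{K}, and identifying pure phases by their total density follows Sly and Sun~\cite{SS}. When $d\lam\to\infty$ we quote a free energy bound from~\cite{HP}, and when $\lam>d^{-1/4}$ we use the polymer model of~\cite{JP}.

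Section~\ref{secMarg} compares the true marginals with the truncated ones. Section~\ref{secSize} proves Theorems~\ref{thmAbove} and~\ref{thmBelow} and Proposition~\ref{propSharp}.

\section{The tree recursion}\label{secTree}

We prove uniform statements by passing to subsequences along which the parameters converge. Implied constants may depend on $\eps$ and on the limits, and fugacities are always bounded. Let $e_1,\dots,e_d$ be the unit vectors, and let $W$ be the transition operator of simple random walk on $Q_d$. A closed walk uses each direction an even number of times, so for fixed $k$,
\begin{equation}\label{eqWalk}
\sum_wW^k(v,w)^2=W^{2k}(v,v)=O(d^{-k}).
\end{equation}

Put $Y=|I\cap\cO|$. Let $Z^*(\lam_\cE,\lam_\cO)$ be the part of $Z(\lam_\cE,\lam_\cO)$ coming from sets with $Y\le N/d$. For positive fugacities, let $\nu$ be the corresponding probability measure, and let $\rho_\cE,\rho_\cO$ be its occupation probabilities on the two sides. Write $\nu_A$ for $\nu$ conditioned on $I\cap A=\emptyset$. Deleting a vertex preserves the constraint on $Y$, so for $\lam_\cO\le\lam_\cE$,
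\begin{equation}\label{eqCost}
\nu_A(I\cap B=\emptyset)\ge(1+\lam_\cE)^{-|B|}.
\end{equation}

We use two trees, with roots $(0,\emptyset)$ and $(e_1,\emptyset)$. A node $s=(v,A)$ has a child
\[
(v+e_j,\ A\cup\{v,v+e_1,\dots,v+e_{j-1}\})
\]
for each $j$ with $v+e_j\notin A$. The node inherits the parity of $v$, and $\lam_s$ denotes the fugacity of $v$. At depth $k$ we have $|A|\le dk$. Also, every vertex outside $A$ has at most $2k$ neighbors in $A$, because two vertices share at most two neighbors. Set
\[
Tf(s)=\frac1d\sum_{s'\text{ child of }s}f(s'),\qquad \alpha(s)=1-T1(s)=W\1_A(v).
\]
Let $R(s)=\nu_A(v\in I)/\nu_A(v\notin I)$. Emptying the neighbors of $v$ one at a time gives
\begin{equation}\label{eqRec}
R(s)=(1-\delta(s))\,\lam_s\prod_{s'\text{ child of }s}\frac1{1+R(s')},
\end{equation}
where $0\le\delta(s)\le\nu_{A\cup\{v\}\cup N(v)}(Y>N/d-1)$. Without the constraint on $Y$, the same identity holds with $\delta=0$; this is Weitz's recursion.

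The \emph{truncated ratios} $\tilde R$ take prescribed values at depths at least $K$, and satisfy \eqref{eqRec} with $\delta=0$ at smaller depths. We write $\tilde\rho_\cE,\tilde\rho_\cO$ for the values of $\tilde R/(1+\tilde R)$ at the two roots, and put $X=dR$ and $\tilde X=d\tilde R$. There are two settings.

\smallskip\noindent\emph{Sparse setting.} The parameters are $a,b\in\mathbb C$ with $|ab|<1$, and
\[
\lam_\cE=ae^b/d,\qquad\lam_\cO=be^a/d,\qquad K=\lfloor d^{3/2}\rfloor .
\]
Let $X^*$ equal $a$ at even nodes and $b$ at odd nodes. We prescribe $\tilde X=X^*$.

\smallskip\noindent\emph{Dense setting.} We are given a bounded $\lam_0>0$ with $\ell_0:=d\log(1+\lam_0)\to\infty$. The parameters are $\lam,z\in\mathbb C$ with $|\lam/\lam_0-1|\le1/100$ and $|z|\le e^{\ell_0/10}$, and
\[
\lam_\cE=\lam,\qquad\lam_\cO=z\lam,\qquad K=\lfloor d/\sqrt{\ell_0}\rfloor .
\]
We prescribe $\tilde R=\lam$ at even nodes and $\tilde R=0$ at odd nodes.

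\smallskip
In the sparse setting a node may have lost most of its children. The first lemma says that such nodes are rare a few levels below any node. Define
\[
D(v,A)=\sum_{i=1}^7(\log d)^i\,W^i\1_A(v).
\]
Call $s$ \emph{clean} if $D(s)\le1$, and let $\cD$ be the set of the other nodes. The roots are clean.

\begin{lemma}\label{lemClean}
Uniformly over nodes $s$ of depth at most $2d^{3/2}$, the following hold. If $s$ is clean, then $\alpha(s)=o(1)$ and $T\1_\cD(s)=o(1)$. For every $s$ and fixed $i\ge8$, we have $T^i\1_\cD(s)=o(1)$ and $T^i\alpha(s)=o(1)$.
\end{lemma}

\begin{proof}
Passing to a child adds to $A$ only vertices within distance one of $v$. A walk of $i\ge1$ steps from a neighbor of $v$ ends at such a vertex with probability $O(1/d)$. Also $W^8\1_A(v)=O(1/d)$, by \eqref{eqWalk} and $|A|\le d^3$. Hence
\[
TD\le D/\log d+O(\log^7d/d).
\]
The claims follow from this and the bounds $\1_\cD\le D\le7\log^7d$ and $\alpha\le D/\log d$.
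\end{proof}

\begin{lemma}\label{lemSparse}
In the sparse setting, let $(a,b)$ range over a compact subset of $\{|ab|<1\}$. For large $d$ the truncated ratios are analytic there. Uniformly, $\tilde X=O(1)$ at all nodes and $\tilde X=X^*+o(1)$ at clean nodes. In particular, $d\tilde\rho_\cE=a+o(1)$ and $d\tilde\rho_\cO=b+o(1)$.
\end{lemma}

\begin{proof}
Working near one parameter point, fix $M\ge\max\{1,|a|,|b|\}$. Fix also $w_\cE,w_\cO\in(0,1]$ such that $|a|w_\cO<w_\cE$ and $|b|w_\cE<w_\cO$ with a uniform margin. Let $U=|\tilde X-X^*|$, and put $B_0=1$, $B_{i+1}=Me^{B_i+M+1}$ and $B=B_8$. Fix a small $\eta>0$. We show by induction from the bottom of the tree that $U\le B$ everywhere, and that $U\le\eta w_\cE$ or $U\le \eta w_\cO$ at clean nodes, according to parity.

Suppose this holds strictly below $s$. At $s$ and at its descendants, the recursion gives
\begin{equation}\label{eqU}
U\le|X^*|\big(\exp(TU+M\alpha+o(1))-1\big).
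\end{equation}
So at these nodes $U\le B_{i+1}$ whenever $T(U-B_i)^+\le1/2$. Consequently $(U-B_{i+1})^+\le2B\,T(U-B_i)^+$ strictly below $s$. By Lemma~\ref{lemClean},
\[
T(U-B_7)^+(s)\le(2B)^7\,T^8(U-1)^+(s)\le(2B)^7B\,T^8\1_\cD(s)=o(1).
\]
Hence $U(s)\le B$. If $s$ is clean and even, then $TU(s)\le\eta w_\cO+o(1)$ and $\alpha(s)=o(1)$, so \eqref{eqU} gives $U(s)\le\eta w_\cE$. Odd nodes are treated in the same way. This completes the induction, and $\eta$ was arbitrary. No denominator $1+\tilde R$ vanishes, which gives analyticity.
\end{proof}

\begin{lemma}\label{lemDense}
In the dense setting the truncated ratios are analytic for large $d$. They satisfy $|\tilde X|\le e^{-\ell_0/2}$ at odd nodes and $\tilde R=\lam(1+O(e^{-\ell_0/2}))$ at even nodes.
\end{lemma}

\begin{proof}
We use induction from the bottom. The bound at the children of an even node gives the bound at that node. Since $K=o(d)$, an odd node of depth less than $K$ has at least $0.9d$ children, each with $|1+\tilde R|\ge1+0.98\lam_0$. As $d\lam_0=O(\ell_0)$, it has $|\tilde X|\le d|z\lam|e^{-0.88\ell_0}\le e^{-\ell_0/2}$.
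\end{proof}

\begin{lemma}\label{lemCoeff}
In either setting, let the parameters be analytic functions of a variable $z$ near $0$, with $\lam_\cO(0)=0$ and $\lam_\cE(0)\ge0$. Then $\tilde\rho_\cE,\tilde\rho_\cO$ agree modulo $z^{\lfloor K/2\rfloor}$ with the occupation probabilities of the unconstrained model.
\end{lemma}

\begin{proof}
At $z=0$ all ratios, true or truncated, are nonnegative. If the two ratios agree modulo $z^k$ at all children of a node, then they agree modulo $z^k$ at the node. At an odd node the factor $\lam_\cO$ improves this to $z^{k+1}$.
\end{proof}

\section{The even and odd phases}\label{secPhases}

In this section $I$ has law $\mu_\lam$ unless stated otherwise. Put $p=\lam/(1+\lam)$ and $\ell=d\log(1+\lam)$. Call a vertex \emph{free} if none of its neighbors is in $I$. Let $\chi$ be the indicator function of the free vertices, and set
\[
F=W\chi,\qquad G=e^{-\ell F}.
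\]
Given $I$ on one side, the free vertices of the other side are occupied independently with probability $p$. Thus $G_w$ is the conditional mean of $\chi_w$ given $I$ on the side containing $w$. Fix $r=80$, and let $\|g\|=\max_vW^r|g|(v)$. Note that $\|Wg\|\le\|g\|$.

When $\ell$ has a finite limit, let $b_*\le a_*$ be the least and greatest fixed points of the second iterate of $y\mapsto\ell e^{-y}$, at the limiting value of $\ell$. Then $a_*=\ell e^{-b_*}$ and $b_*=\ell e^{-a_*}$. The two coincide for $\ell\le e$. For $\ell>e$ they are distinct, and writing $a_*-b_*=2\zeta$ gives
\[
a_*+b_*=2\zeta\coth\zeta,\qquad a_*b_*=(\zeta/\sinh\zeta)^2<1,\qquad b_*<1<a_* .
\]

\begin{prop}\label{propPhase}
Suppose that $\ell$ tends to a limit in $(e,\infty]$. There is a constant $\theta<1$ with the following properties. Let $\cG$ be the event that $Y\le\theta N/d$ and that, for every odd $v$:
\begin{enumerate}
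\item[(a)] $W^r(a_*-\ell F)^+(v)\le\eta_d$ for a suitable sequence $\eta_d\to0$, if $\ell$ is bounded;
\item[(b)] $W^r(1-F)(v)\le C(e^{-c\ell}+d^{-33})$ for suitable $c,C>0$, if $\ell\to\infty$ and $\lam\le d^{-1/4}$;
\item[(c)] at most $d/20$ vertices of $I$ are at distance two from $v$, if $\lam>d^{-1/4}$.
\end{enumerate}
With probability at least $1-e^{-d^{5/3}}$, one of $I$ and $I+e_1$ lies in $\cG$ and has at least $N/(\theta d)$ even vertices. Moreover, $\nu(\cG^c)\le e^{-d^{8/5}}$ whenever $0<\lam_\cO\le\lam_\cE=\lam$.
\end{prop}

The proof uses three lemmas. We say that an event is \emph{overwhelming} if it fails with probability $O(e^{-d^2})$.

\begin{lemma}\label{lemResample}
The following event is overwhelming: $\max_v|W^r(g-\bar g)(v)|\le d^{-36}$ for each of the four choices
\[
g=\1_I,\qquad g=|F-WG|,\qquad g=\chi,\qquad g=|\chi+F-1|.
\]
Here $\bar g_w$ is the conditional mean of $g_w$ given $I$ on the side opposite to $w$ in the first two cases, and given $I$ on the side of $w$ in the last two.
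\end{lemma}

\begin{proof}
Fix $v$, and note that $W^r(v,\cdot)$ is supported on one side. Condition on the indicated side. The remaining occupation variables are independent, and $g_w\in[0,1]$ depends only on those within distance two of $w$. Changing the variable at $u$ changes $W^rg(v)$ by at most $c_u=\sum_{\dist(u,w)\le2}W^r(v,w)$. By \eqref{eqWalk}, $\sum_uc_u^2=O(d^{4-r})$. The bounded differences inequality bounds the failure probability by $e^{-\Omega(d^4)}$. Now take a union bound over $v$.
\end{proof}

Let $\psi(g)=\log Z(\lam e^{-g})-\log Z(\lam)$. This function is convex, and it is nonpositive for $g\ge0$.

\begin{lemma}\label{lemChess}
Suppose that $d\lam\ge1$ and that $\psi(g)\le Np(-\Delta g+Bg^2)$ for all $g\ge0$, where $B$ is a constant. Then it is overwhelming that, for all $v$ and $j$,
\[
W^r\chi(v)+W^r\chi(v+e_j)\ge\Delta-d^{-33},\qquad W^r(F+G)(v)\ge\Delta-2d^{-33}.
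\]
\end{lemma}

\begin{proof}
Hatami~\cite[Theorem 2.9]{Ha} proved that hypercubes are weakly H\"older. That is, for any functions $f_e:\{0,1\}^2\to[0,\infty)$ indexed by the $dN$ edges,
\[
\sum_\omega\prod_{uw}f_{uw}(\omega_u,\omega_w)\le\prod_e\Big(\sum_\omega\prod_{uw}f_e(\omega_u,\omega_w)\Big)^{1/dN}.
\]
Here $\omega$ ranges over $\{0,1\}^{V(Q_d)}$, and $uw$ ranges over edges with $u$ even. Taking $f_e(y,y')=(1-yy')(\lam e^{-g_e})^{(y+y')/d}$ gives
\[
\log\E\exp\Big(-\frac1d\sum_eg_e|I\cap e|\Big)\le\frac1{dN}\sum_e\psi(g_e).
\]
Fix $v$, $j$ and $h>0$. Set $g_e=hd\,W^r(v,w)$ on each edge $\{w,w+e_j\}$ with $w$ on the side of $v$, and $g_e=0$ on the other edges. For $S=W^r\1_I(v)+W^r\1_I(v+e_j)$, we obtain from \eqref{eqWalk} that
\[
\log\E e^{-hS}\le p\big(-\Delta h+O(d^{1-r})h^2\big).
\]
Optimizing over $h$ shows that $S\ge p(\Delta-d^{-34})$, except with probability $e^{-\Omega(d^{10})}$. Lemma~\ref{lemResample} lets us replace $\1_I$ by $p\chi$, which gives the first inequality. For the second, average over $j$ and replace $\chi$ by $G$.
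\end{proof}

The third lemma is deterministic. It relies on the fact that steps in the cube commute.

\begin{lemma}\label{lemAlt}
Let $\eta\le10^{-4}$, and let $\tau:V(Q_d)\to\{0,1\}$ satisfy $\|\tau+W\tau-1\|\le\eta$. Suppose also that $W^r\tau(v)+W^r\tau(v+e_j)\ge1/2$ for all $v,j$. Then $W^r\tau\le2r\eta$ on one side of $Q_d$, and $W^r\tau\ge1-2r\eta$ on the other.
\end{lemma}

\begin{proof}
Let $\phi=\tau$ on $\cE$ and $\phi=1-\tau$ on $\cO$. Then $|\tau+W\tau-1|(w)$ is the probability that a step from $w$ changes $\phi$. So each step after time $r$ of a walk from $v$ changes $\phi$ with probability at most $\eta$. Let $\xi,\xi'$ be independent $r$-step increments. Each of $\phi(v+\xi)$ and $\phi(v+\xi')$ equals $\phi(v+\xi+\xi')$ with probability at least $1-r\eta$. Thus $y=W^r\tau(v)$ satisfies $2y(1-y)\le2r\eta$. It follows that $v$ is either \emph{low}, with $y\le2r\eta$, or \emph{high}, with $y\ge1-2r\eta$.

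By hypothesis, no two low vertices are adjacent. If $v$ is high, then $W^{r+1}\tau(v)\le(2r+1)\eta$, so more than half of its neighbors are low. If $v$ and $v+e_j$ were both high, some $i$ would make both $v+e_i$ and $v+e_j+e_i$ low, a contradiction. So the two types alternate along every edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPhase}]
We prove the first assertion in each of the three cases, and then the second.

\smallskip\noindent\emph{Case (a).} At first, allow $\ell$ to have any limit in $(0,\infty)$. Given $I$ on the side opposite to $w$, the variable $F_w$ has mean $WG(w)$. Its variance is $O(1/d)$, since the values of $\chi$ at two neighbors of $w$ have covariance at most $(1+\lam)^2-1$. By Lemma~\ref{lemResample}, it is overwhelming that $u=\ell F$ satisfies
\begin{equation}\label{eqBP}
\|u-\ell We^{-u}\|=o(1).
\end{equation}
For every interval $J\subseteq[0,\infty)$, this implies $\|\dist(u,\ell e^{-J})\|\le\ell\|\dist(u,J)\|+o(1)$. Iterating from $J=[0,\ell]$ gives
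\begin{equation}\label{eqRange}
\|\dist(u,[b_*,a_*])\|=o(1).
\end{equation}
The strictly convex function $\varphi(y)=y+\ell e^{-y}$ equals $a_*+b_*$ at both ends of this interval. By symmetry and \eqref{eqRange},
\[
\E|I|=Np\,\E(F_w+G_w)=\frac{Np}\ell\,\E\varphi(u_w)\le(a_*+b_*+o(1))\frac Nd .
\]
Put $f(\ell)=a_*+b_*+a_*b_*$. Differentiating $\log\ell=\log a_*+b_*=\log b_*+a_*$ shows that $\ell f'(\ell)=a_*+b_*$ for $\ell\ne e$. We integrate the bound on $\E|I|$ against $d\lam/\lam$, using $\E|I|\le2N\lam$ for domination. This gives $\log Z(\lam)\le(f(\ell)+o(1))N/d$.

For the reverse bound, choose the odd vertices independently with probability $b_*/d$ and sum over the even side. Jensen's inequality gives
\[
\frac{\log Z(\lam)}N\ge H(b_*/d)+\frac{b_*}d\log\lam+(1-b_*/d)^d\log(1+\lam)=\frac{f(\ell)+o(1)}d .
\]

Now let the limit of $\ell$ exceed $e$. Fix $\eta>0$ and put $\Delta=(a_*+b_*)/\ell-\eta$. For a small constant $g_0$ we have $\psi(g_0)\le-Np\Delta g_0$. By convexity, Lemma~\ref{lemChess} applies with $B=2/g_0$. Letting $\eta\to0$ slowly, we get $W^r\varphi(u)\ge a_*+b_*-o(1)$ everywhere. With \eqref{eqRange} and strict convexity, this forces $\|\dist(u,\{a_*,b_*\})\|=o(1)$.

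Let $\tau$ be the indicator of $u<(a_*+b_*)/2$. Up to errors of norm $o(1)$,
\[
u=a_*-(a_*-b_*)\tau,\qquad\ell G=b_*+(a_*-b_*)\tau .
\]
So \eqref{eqBP} gives $\|\tau+W\tau-1\|=o(1)$. Lemmas~\ref{lemResample} and~\ref{lemChess} give $W^r\tau(v)+W^r\tau(v+e_j)\ge1-o(1)$. Hence Lemma~\ref{lemAlt} applies, and after translating we may assume that $W^r\tau=o(1)$ on $\cO$. This gives (a). Lemma~\ref{lemResample} also gives $dW^r\1_I=b_*+o(1)$ on $\cO$ and $dW^r\1_I=a_*+o(1)$ on $\cE$. Summing over each side, we may take any $\theta\in(\max\{b_*,1/a_*\},1)$.

\smallskip\noindent\emph{Case (b).} Hadas and Peled~\cite[Corollary 1.4]{HP} proved that, with absolute constants and for all $\lam>0$,
\[
\log Z(\lam)\le N\log(1+\lam)+C\frac Nd(1+\lam)^{-c'd}+C .
\]
Put $\eta=e^{-c\ell}+d^{-33}$, with $c<1/2$ small. Since $Z(\lam)\ge(1+\lam)^N$, we get $\psi(g)\le Np(-g+g^2+\eta^2)$ for $0\le g\le1/2$. Use convexity for $g\le\eta$, and $\psi\le0$ for $g\ge1/2$. We find that Lemma~\ref{lemChess} applies with $\Delta=1-2\eta$ and $B=2$.

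We have $FG\le\frac12(1-F)(1-G)+e^{-\ell/2}$. This is clear for $F\ge1/2$, and for $F\le1/2$ it follows from $1-G\ge\ell FG$. Since $(1-F)(1-G)-FG=1-F-G$, we deduce that
\[
FG+(1-F)(1-G)\le3(1-F-G)+4e^{-\ell/2}.
\]
The left side is the conditional mean of $|\chi+F-1|$ in Lemma~\ref{lemResample}. So it is overwhelming that $\|\chi+W\chi-1\|=O(\eta)$, and Lemma~\ref{lemAlt} applies to $\tau=\chi$. After translating, $W^r\chi=O(\eta)$ on $\cO$, which gives (b). Lemma~\ref{lemResample} then gives $Y=O(Np\eta)=o(N/d)$ and $|I\cap\cE|\sim Np$. We may take $\theta=1/2$.

\smallskip\noindent\emph{Case (c).} We use~\cite[Lemmas 14 and 15]{JP}, as recalled in~\cite[Section 2]{JPP}. The measure $\mu_\lam$ is within $O(e^{-N/d^4})$ in total variation of the equal mixture of a measure $\mu_\cO$ and its translate by $e_1$. Under $\mu_\cO$, the set $I\cap\cO$ is the union of a collection $\Gamma$ of pairwise compatible sets, called polymers. The collection has probability proportional to $\prod_{S\in\Gamma}w(S)$, where $w(S)=\lam^{|S|}(1+\lam)^{-|N(S)|}$. Free even vertices are then occupied independently with probability $p$. The family of polymers is invariant under even translations, and
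\[
\sum_Sw(S)e^{\gamma(|S|)}\le Nd^{-3/2}.
\]
In our range, the explicit function $\gamma$ given there satisfies $\gamma(k)\ge\ell\min\{k,d\}/20$ and $\gamma(k)\ge2\log k$.

By symmetry, $\sum_{S\ni w}w(S)e^{\gamma(|S|)/2}\le d^{-3/2}$ for each odd vertex $w$. Any given polymers are all present with probability at most the product of their weights. So if $\mathcal S$ is the sphere of radius two about an odd vertex, then
\[
\E_{\mu_\cO}\exp\Big(\frac12\sum_{S\in\Gamma,\ S\cap \mathcal S\ne\emptyset}\gamma(|S|)\Big)\le\exp(|\mathcal S|d^{-3/2})\le e^{\sqrt d}.
\]
Thus $|I\cap \mathcal S|>d/20$ has probability at most $e^{\sqrt d-\ell d/800}$, where $\ell\ge d^{3/4}/2$. A union bound gives (c). Double counting then gives $Y\le N/(9d)$. So at least $8N/9$ even vertices are free, and Chernoff's bound gives $|I\cap\cE|\ge2N/d$. Again $\theta=1/2$ works.

\smallskip\noindent\emph{The second assertion.} Let $\mu^h$ and $\nu^h$ be the unconstrained and constrained measures with fugacities $(\lam,e^{-h}\lam)$. Put $\cB=\cG^c\cap\{Y<N/(\theta d)\}$, and define $h_0$ by $h_0N/d=d^{1.65}$. We have shown that $\mu_\lam(\cB)\le e^{-d^{5/3}}$, and by symmetry $\mu_\lam(Y\le N/d)\ge1/3$. Tilting by $e^{-hY}$ gives, for $0\le h\le h_0$,
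\[
\max\{\mu^h(\cB),\nu^h(\cG^c)\}\le3e^{d^{1.65}-d^{5/3}},\qquad\mu^{h_0}\big(Y\ge N/(\theta d)\big)\le3e^{-(1/\theta-1)d^{1.65}}.
\]
This handles $h\le h_0$, and shows that $\mu^{h_0}(\cG^c)\le e^{-d^{8/5}}$.

Under $\mu^h$, the set $S=I\cap\cO$ has law proportional to $(e^{-h}\lam)^{|S|}(1+\lam)^{-|N(S)|}$. This law satisfies the FKG lattice condition, since $|N(S)|$ is submodular. The event $\cG$ is decreasing in $S$. So for $h\ge h_0$ we have $\nu^h(\cG^c)\le\mu^h(\cG^c)\le\mu^{h_0}(\cG^c)$.
\end{proof}

\section{Marginals in the even phase}\label{secMarg}

\begin{prop}\label{propMarg}
Consider either setting of Section~\ref{secTree}, with real parameters and $0<\lam_\cO\le\lam_\cE$. In the sparse setting, assume that $0<b\le a$, with $a$ bounded and $ab$ bounded away from $1$. Then, uniformly,
\[
\rho_\cE=(1+O(N^{-2}))\tilde\rho_\cE,\qquad\rho_\cO=(1+O(N^{-2}))\tilde\rho_\cO .
\]
There is also a constant $\theta<1$ with $\nu(Y>\theta N/d)\le e^{-d^{8/5}}$. If $a=b$ in the sparse setting, the last bound holds for the unconstrained measure too.
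\end{prop}

We first show that in the sparse setting a weak bound on the ratios improves itself.

\begin{lemma}\label{lemBasin}
Let $d\lam_\cE\to\ell_1<\infty$ and $d\lam_\cO\to\ell_2<\infty$. Let $R\ge0$ satisfy \eqref{eqRec} with $\delta=o(1)$ at depths up to $2d^{3/2}$. Suppose that $g(y)=\ell_2\exp(-\ell_1e^{-y})$ maps $[0,y_0]$ into itself and has a unique fixed point $b$ there. Put $a=\ell_1e^{-b}$, and define $X^*$ from $a,b$. Suppose also that, for each fixed $i\ge r$,
\begin{equation}\label{eqBasin}
T^i\big[\1_\cO\,(X-y_0)^+\big]=o(1)
\end{equation}
uniformly at depths up to $d^{3/2}$. Then $T^i|X-X^*|=o(1)$ at these depths for each fixed $i\ge8$, and $X=X^*+o(1)$ at the roots.
\end{lemma}

\begin{proof}
The function $X$ is bounded, and $X(s)=d\lam_se^{-TX(s)}+o(1)$. So for each bounded interval $J\subseteq[0,\infty)$,
\[
\dist\big(X(s),d\lam_se^{-J}\big)\le C\big(T\dist(X,J)(s)+\alpha(s)\big)+o(1).
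\]
Apply this a bounded number of times, starting from \eqref{eqBasin} at a large fixed distance below the node. Since $g$ is nondecreasing, its iterates shrink $[0,y_0]$ to $\{b\}$. The error terms $T^i\alpha$ are $o(1)$ for $i\ge8$ by Lemma~\ref{lemClean}. At a root they are at most $2i/d$ for every $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMarg}]
Write $\lam=\lam_\cE$ and $\ell=d\log(1+\lam)$. All sets on which we condition have size $O(dK)$, so by \eqref{eqCost} conditioning increases probabilities by a factor of at most $e^{O(d^{3/2})}$. Thus $\nu(Y>\theta N/d)\le e^{-d^{8/5}}$ implies $\delta\le e^{-d^{3/2}}$. Likewise $\nu_A(\cG^c)\le e^{-d^{3/2}}$ whenever Proposition~\ref{propPhase} applies.

For odd $w\notin A$, deleting $w$ from $I$ gives
\begin{equation}\label{eqDelete}
\nu_A(w\in I)\le\lam\,\nu_A(\chi_w=1),\qquad R(w,A)\le\lam\,\nu_{A\cup\{w\}}(\chi_w=1).
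\end{equation}
For any set $B$, conditioning on $I\cap\cO$ gives
\begin{equation}\label{eqFree}
\nu_B(\chi_w=1)\le\E_{\nu_B}\exp\big(-\ell\,(F_w-W\1_B(w))^+\big).
\end{equation}
Finally, let $E=|\log R-\log\tilde R|$ and $\hat X=\max\{X,\tilde X\}$. The mean value theorem and \eqref{eqRec} give
\begin{equation}\label{eqContract}
E\le T(\hat XE)+2\delta
\end{equation}
at depths less than $K$. It suffices to prove the bound on $Y$, and that $E\le N^{-2}$ at the roots.

\smallskip\noindent\emph{Sparse setting.} Replace $(a,b)$ by its limit, and put $\ell_1=ae^b$ and $\ell_2=be^a$. Note that $b<1$. The fixed points of $g$ are the solutions of $y\exp(\ell_1e^{-y})=\ell_2$. The derivative of the left side has the sign of $1-\ell_1ye^{-y}$.

Suppose that $\ell_1\le e$, which includes the case $a=b$. Then the fixed point is unique and depends continuously on $\ell_2$, and \eqref{eqBasin} is trivial with $y_0=\ell_2$. Apply Lemma~\ref{lemBasin} to the unconstrained model with odd fugacity $(1+\eta)\lam_\cO$, where $\eta$ is a small constant. In that model the mean of $Y$ is at most $\theta'N/d$ for a constant $\theta'<1$. By convexity of the log moment generating function, the unconstrained model at $\lam_\cO$ has $\E(1+\eta)^Y\le(1+\eta)^{\theta'N/d}$. Markov's inequality gives the bounds on $Y$ for any $\theta\in(\theta',1)$. Hence Lemma~\ref{lemBasin} also applies to $\nu$.

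Suppose next that $\ell_1>e$. Proposition~\ref{propPhase} gives the bound on $Y$. Take $y_0=b_*$. Since $\ell_2\le\ell_1$, the map $g$ preserves $[0,b_*]$. We have $\ell_1ye^{-y}<1$ on $[0,\max\{b,b_*\}]$, because $ab<1$, $a_*b_*<1$ and $b,b_*<1$. So the fixed point in $[0,b_*]$ is unique and equals $b$.

To check \eqref{eqBasin}, let $s'=(w,A')$ be an odd node $i$ levels below $s=(v,A)$. By \eqref{eqCost}, the density of $\nu_{A'\cup\{w\}}$ with respect to $\nu_A$ is at most $(1+\lam)^{id+1}=O(1)$. So \eqref{eqDelete} and \eqref{eqFree} give
\[
(X(s')-b_*)^+\le C\,\E_{\nu_A}(a_*-\ell F_w)^++C\alpha(s')+o(1).
\]
On nonnegative functions of the vertex, $T^i$ is dominated by $W^i$. Hence \eqref{eqBasin} follows from Proposition~\ref{propPhase}(a) and Lemma~\ref{lemClean}.

In both cases, Lemmas~\ref{lemClean}, \ref{lemSparse} and~\ref{lemBasin} show that $\hat X\le B$ for a constant $B\ge1$, and that $T^i|\hat X-X^*|=o(1)$ for each fixed $i\ge8$. Iterate \eqref{eqContract} a fixed even number $J$ of times. The total weight of the descendants $J$ levels below a node is at most
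\[
B^8(ab)^{(J-8)/2}+o(1),
\]
which is less than $1/2$ for large $J$. Also $E=O(1)$ at all depths less than $K$. Therefore $E=O(2^{-K/J}+e^{-d^{3/2}})\le N^{-2}$ at the roots.

\smallskip\noindent\emph{Dense setting.} Here $\ell/\ell_0\in[0.99,1.01]$, and Proposition~\ref{propPhase} gives the bound on $Y$. We claim that $X=o(1)$ at odd nodes of depth at most $K$. Let $A$ come from such a node. Then $W\1_A\le0.1$ outside $A$.

If $\lam>d^{-1/4}$, then on $\cG$ each unoccupied odd vertex $w$ has $F_w\ge0.9$. The claim follows from the second inequality in \eqref{eqDelete} and from \eqref{eqFree}.

If $\lam\le d^{-1/4}$, put $\rho_A(w)=\nu_A(w\in I)$ and $f(w)=\E_{\nu_A}(1-F_w)$ for odd $w$. Markov's inequality, \eqref{eqDelete} and \eqref{eqFree} give $\rho_A\le\lam(e^{-0.8\ell}+10f)$. A union bound gives $f\le dW^2\rho_A$. Iterating these inequalities and using Proposition~\ref{propPhase}(b),
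\[
d\rho_A\le(10d\lam)^{41}\big(e^{-0.8\ell}+W^{80}f\big)=O\big(\ell^{41}e^{-c\ell}+d^{123/4-33}\big)=o(1).
\]
This proves the claim.

By \eqref{eqRec}, we now have $R\ge0.99\lam$ at even nodes of depth less than $K$. It follows that $X\le e^{-\ell_0/2}$ at odd nodes of depth at most $K-2$. Lemma~\ref{lemDense} gives the same bound for $\tilde X$, while $\hat X=O(\ell_0)$ at even nodes. So two steps of \eqref{eqContract} contract by a factor $e^{-\ell_0/3}$. We have $E=O(\ell_0)$ at depths less than $K$, and $\ell_0K/d\to\infty$. Hence $E\le N^{-2}$ at the roots.
\end{proof}

\section{Independent sets of a given size}\label{secSize}

Let $i_m^*$ count the independent sets of size $m$ with $Y\le N/d$. When both fugacities equal $\lam$,
\begin{equation}\label{eqIdentity}
i_m^*=Z^*(\lam,\lam)\,\lam^{-m}\,\nu(|I|=m).
\end{equation}
We need two more lemmas. The first evaluates the last factor, and the second locates the parameters that produce a given density.

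\begin{lemma}\label{lemLCLT}
Let $m\to\infty$ with $m=\Theta(N\lam)$. Let $M(u)=O(m)$ be analytic on a fixed disc about $0$, with $M(0)=m$ and $M'(0)=\sigma^2=\Theta(m)$. Suppose that, uniformly for small real $u$, the mean of $|I|$ under $\nu$ at fugacities $(\lam e^u,\lam e^u)$ is $M(u)+o(1)$. Suppose also that $\nu(Y>\theta N/d)=o(1/\sigma)$ at $u=0$, for a constant $\theta<1$. Then $\nu(|I|=m)\sim(2\pi\sigma^2)^{-1/2}$.
\end{lemma}

\begin{proof}
For each fixed real $y$,
\[
\log\E_\nu e^{y(|I|-m)/\sigma}=\int_0^{y/\sigma}(M(u)-m+o(1))\,du\to y^2/2 .
\]
So $(|I|-m)/\sigma$ converges in distribution to a standard normal. Given $I\cap\cO$ with $Y\le\theta N/d$, the count $|I\cap\cE|$ is binomial with at least $(1-\theta)N$ trials. Thus $|\E_\nu e^{iu|I|}|\le e^{-\Omega(\sigma^2u^2)}+o(1/\sigma)$ for $|u|\le\pi$. Fourier inversion and dominated convergence finish the proof.
\end{proof}

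\begin{lemma}\label{lemBranch}
For every $\eps>0$ there is $c\in(0,1/20)$ such that, for each $x\ge2+\eps$, the system
\[
a+b=\xi,\qquad be^a=zae^b
\]
has a solution analytic for $\xi$ near $x$ and $|z|\le e^{2cx}$, with $|b|<|a|$ and $|ab|<1$. For real $\xi$ and $0<z\le1$ it satisfies $0<b<a$. At $(\xi,z)=(x,1)$ it has $ab=q(x)$.
\end{lemma}

\begin{proof}
With $w=b/a$, the system becomes $z=\Psi(w):=w\exp\big(\xi\frac{1-w}{1+w}\big)$. Take $\xi=x$ and let $x\tanh\zeta=2\zeta$. We have $|\Psi(w)|\ge\Psi(|w|)$ for $|w|<1$. Moreover $\Psi(e^{-2y})=e^{x\tanh y-2y}>1$ for $0<y<\zeta$. By Rouch\'e's theorem, each $z$ in a neighborhood of the closed unit disc has a unique preimage $w$ in a disc of radius slightly more than $e^{-2\zeta}$. This preimage is analytic in $z$. It satisfies $|w|\le e^{-2\zeta}$ for $|z|\le1$, is positive for $0<z\le1$, and equals $e^{-2\zeta}$ at $z=1$.

Write $|w|=e^{-2y}$ with $y\ge\zeta$. The condition $|z|\le1$ says that $x(1-|w|^2)/|1+w|^2\le2y$. Hence
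\[
|ab|=\frac{x^2|w|}{|1+w|^2}\le\frac{xy}{\sinh2y}\le\frac{x\zeta}{\sinh2\zeta}=q(x)<1,
\]
with equality in the first two steps at $z=1$. These conclusions persist for $\xi$ near $x$ and in a slightly larger disc. By compactness, this proves the lemma for $x$ in any bounded range.

For large $x$, take $|\xi-x|\le1$ and $|z|\le e^{x/10}$. Then $b\mapsto z(\xi-b)e^{2b-\xi}$ is a contraction of the disc $|b|\le e^{-x/2}$, and its fixed point is the required solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thmAbove}}

Put $x=\beta d$. Take $c$ from Lemma~\ref{lemBranch}, and let $C=1/c$. We may assume that $x$ converges or tends to infinity. We first construct an analytic function $\lam(z)$ on $|z|\le e^{cx}$ such that, at the fugacities $(\lam(z),z\lam(z))$,
\begin{equation}\label{eqCurve}
\tilde\rho_\cE+\tilde\rho_\cO=\beta,\qquad|\tilde\rho_\cO|\le1/d .
\end{equation}

If $x$ converges, use the sparse setting, with $(a,b)$ given by Lemma~\ref{lemBranch} at the limit of $x$. Lemma~\ref{lemSparse} gives $d(\tilde\rho_\cE+\tilde\rho_\cO)=\xi+o(1)$ uniformly. So Rouch\'e's theorem gives a unique $\xi(z)=x+o(1)$ satisfying the equation in \eqref{eqCurve}. Put $\lam(z)=ae^b/d$. The inequality in \eqref{eqCurve} holds because $|b|$ is bounded away from $1$.

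If $x\to\infty$, use the dense setting with $\lam_0=\beta/(1-\beta)$, so that $x\le\ell_0=O(x)$. Lemma~\ref{lemDense} gives $\tilde\rho_\cE+\tilde\rho_\cO=\lam/(1+\lam)+o(\lam_0)$ and $\tilde\rho_\cO=o(1/d)$. Rouch\'e's theorem now gives a unique $\lam(z)=(1+o(1))\lam_0$.

In both cases $\lam(0)=\beta/(1-\beta)$. On $[0,1]$ the function $\lam(z)$ is real, and $\lam'/\lam=O(1)$ by Cauchy's estimate. Also $t<\lfloor K/2\rfloor$.

Write $\tilde\rho_\cO=\sum_{j\ge1}c_jz^j$ along this curve. By \eqref{eqCurve}, $|c_j|\le d^{-1}e^{-cxj}$. By Lemma~\ref{lemCoeff}, $\lam(z)$ agrees with $\lam_\beta(z)$ modulo $z^{\lfloor K/2\rfloor}$. Applying $z\frac d{dz}$ to the left side of \eqref{eqP} gives the odd occupation probability of the unconstrained model at $(\lam_\beta(z),z\lam_\beta(z))$. Therefore
\begin{equation}\label{eqcj}
c_j=jP_j(d,\beta)(1-\beta)^{jd}\qquad(j<\lfloor K/2\rfloor).
\end{equation}
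This proves the stated bound on $P_j$.

For $z\in[0,1]$, let $L(z)=N^{-1}\log Z^*(\lam(z),z\lam(z))-\beta\log\lam(z)$. Then $L(0)=H(\beta)$. By Proposition~\ref{propMarg},
\[
L'(z)=(\rho_\cE+\rho_\cO-\beta)\frac{\lam'(z)}{\lam(z)}+\frac{\rho_\cO}z=\frac{\tilde\rho_\cO}z+O(N^{-2}).
\]
Since $cxt\ge d$, we have $\sum_{j>t}|c_j|=O(e^{-d})=o(1/N)$. Integrating, and writing $\lam=\lam(1)$, we obtain
\begin{equation}\label{eqZstar}
Z^*(\lam,\lam)\lam^{-m}\sim\exp\Big[NH(\beta)+N\sum_{j=1}^tP_j(d,\beta)(1-\beta)^{jd}\Big].
\end{equation}

Next let $M(u)=N(\tilde\rho_\cE+\tilde\rho_\cO)$, evaluated at $z=1$ and fugacity $\lam e^u$. In the sparse case, differentiating $u+\mathrm{const}=\log a+b=\log b+a$ gives
\[
\frac{d(a+b)}{du}=\frac{a+b-2ab}{1-ab}>0 .
\]
So $u$ is a local coordinate, and Cauchy's estimate gives $M'(0)\sim\frac Nd\cdot\frac{x-2q(x)}{1-q(x)}$. In the dense case $M'(0)\sim N\beta(1-\beta)$. In both cases
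\[
\sigma^2:=M'(0)\sim N\beta(1-\beta)/\kappa(x)^2 .
\]
Proposition~\ref{propMarg} supplies the remaining hypotheses of Lemma~\ref{lemLCLT}. By \eqref{eqIdentity}, \eqref{eqZstar} and Stirling's formula,
\[
i_m^*\sim\kappa(x)\binom Nm\exp\Big[N\sum_{j=1}^tP_j(d,\beta)(1-\beta)^{jd}\Big].
\]

Finally, the limit of $d\lam$ exceeds $e$, since in the sparse case $a\ne b$ at $z=1$. So Proposition~\ref{propPhase} applies. As $m>2N/d$, a set of size $m$ has at most one side with at most $N/d$ vertices. The sets with no such side have $\mu_\lam$-measure at most $e^{-d^{5/3}}$. The sets counted by $i_m^*$ have measure $\Omega(N^{-1/2})$. By symmetry, $i_m(Q_d)=(2+o(1))i_m^*$.\qed

\subsection{Proof of Theorem~\ref{thmBelow}}

We may assume that $\eps<1$ and $m\ge1$. Use the sparse setting with $a=b=\xi$ and $|\xi|\le1-\eps/4$, so that $\lam=\xi e^\xi/d$. The two trees are translates of each other, so $\tilde\rho_\cE=\tilde\rho_\cO=:\tilde\rho$. Since $\tilde\rho$ vanishes at $\xi=0$, Lemma~\ref{lemSparse} and the Schwarz lemma give $d\tilde\rho=(1+o(1))\xi$ uniformly.

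By Rouch\'e's theorem, $\tilde\rho=\rho$ has an analytic solution $\xi(\rho)$ for $|\rho|\le(1-\eps/3)/d$. Let $\tilde\lam(\rho)$ be the corresponding fugacity. On this disc, the function
\[
h(\rho)=\log\frac\rho{(1-\rho)\tilde\lam(\rho)}=-\xi(\rho)+o(1)
\]
is analytic and bounded. By Lemma~\ref{lemCoeff} and the derivative of \eqref{eqV}, we have $h(0)=0$, and the coefficient of $\rho^{j-1}$ in $h$ is $jV_j(d)$ for $2\le j<\lfloor K/2\rfloor$. We now evaluate at $\rho=\beta/2\le(1-\eps/2)/d$. By Cauchy's estimate, the terms of $\int_0^{\beta/2}h$ of degree greater than $Cd$ sum to $o(1/N)$ when $C$ is large.

If $m$ is bounded, the same estimate shows that the exponent in the theorem is $O(Nd\beta^2)=o(1)$. The theorem then reduces to the obvious $i_m(Q_d)\sim\binom{2N}m$. So assume that $m\to\infty$.

By Proposition~\ref{propMarg}, for real $\rho>0$,
\[
\frac d{d\rho}\Big[\frac1{2N}\log Z^*(\tilde\lam(\rho),\tilde\lam(\rho))-\rho\log\tilde\lam(\rho)-H(\rho)\Big]=h(\rho)+O(N^{-2}).
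\]
The expression in brackets tends to $0$ as $\rho\to0$. So at $\lam=\tilde\lam(\beta/2)$,
\[
Z^*(\lam,\lam)\lam^{-m}\sim\exp\Big[2NH(\beta/2)+2N\sum_{2\le j\le Cd}V_j(d)(\beta/2)^j\Big].
\]
Let $M(u)=2N\tilde\rho$, evaluated at fugacity $\lam e^u$. Since $d\log\lam/d\log\xi=1+\xi$, we have $M'(0)\sim m/(1+\beta d/2)$. Lemma~\ref{lemLCLT}, \eqref{eqIdentity} and Stirling's formula give the stated formula for $i_m^*$. The last assertion of Proposition~\ref{propMarg} gives $i_m(Q_d)\sim i_m^*$.\qed

\subsection{Proof of Proposition~\ref{propSharp}}

Let $b(z)$ be the solution near $0$ of $z=be^{x-2b}/(x-b)$. On a small disc about $z=0$, the pair $(x-b,b)$ has $|ab|<1$. So the construction leading to \eqref{eqcj} applies on that disc. It shows that, for each fixed $j$, the quantity $djP_j(d,\beta)(1-\beta)^{jd}$ tends to the $j$th Taylor coefficient of $b$. If the bound in the proposition held, $b$ would be analytic on a disc of radius greater than $1$.

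For $x<2$, the function $be^{x-2b}/(x-b)$ has logarithmic derivative at least $4/x-2>0$ on $(0,x)$. It is replaced by its reciprocal under $b\mapsto x-b$. Hence $b(z)+b(1/z)=x$ for real $z$ near $1$. This identity would extend $b$ to a bounded entire function. But $b$ is not constant, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{B} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976), 79--95.

\bibitem{G1} D.~Galvin, A threshold phenomenon for random independent sets in the discrete hypercube, \emph{Combin. Probab. Comput.} 20 (2011), 27--51.

\bibitem{G2} D.~Galvin, The independent set sequence of regular bipartite graphs, \emph{Discrete Math.} 312 (2012), 2881--2892.

\bibitem{HP} D.~Hadas and R.~Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144.

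\bibitem{Ha} H.~Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.} 175 (2010), 125--150.

\bibitem{JPSS} V.~Jain, W.~Perkins, A.~Sah and M.~Sawhney, Approximate counting and sampling via local central limit theorems, arXiv:2108.01161.

\bibitem{JMP} M.~Jenssen, A.~Malekshahian and J.~Park, A refined graph container lemma and applications to the hard-core model on bipartite expanders, arXiv:2411.03393.

\bibitem{JP} M.~Jenssen and W.~Perkins, Independent sets in the hypercube revisited, \emph{J. London Math. Soc.} 102 (2020), 645--669.

\bibitem{JPP} M.~Jenssen, W.~Perkins and A.~Potukuchi, Independent sets of a given size and structure in the hypercube, arXiv:2106.09709.

\bibitem{K} P.~Keevash, The critical activity of the lattice hard-core model, arXiv:2612.37337.

\bibitem{KS} A.~D.~Korshunov and A.~A.~Sapozhenko, The number of binary codes with distance 2, \emph{Problemy Kibernet.} 40 (1983), 111--130.

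\bibitem{PR} H.~Peters and G.~Regts, On a conjecture of Sokal concerning roots of the independence polynomial, \emph{Michigan Math. J.} 68 (2019), 33--55.

\bibitem{SS} A.~Sly and N.~Sun, Counting in two-spin models on $d$-regular graphs, \emph{Ann. Probab.} 42 (2014), 2383--2416.

\bibitem{W} D.~Weitz, Counting independent sets up to the tree threshold, \emph{Proc. 38th ACM STOC} (2006), 140--149.

\end{thebibliography}
\end{document}
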